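\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Dx{\Delta_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\La{\Lambda}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\W{\mathcal W}
\def\A{\mathcal A}

\begin{document}
\title[Critical wave equation with fractional damping]{A short approach to infinite-energy solutions of the critical wave equation with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savostianov's results on the quintic wave equation with damping $(-\Dx+1)^{1/2}\Dt u$ in unbounded domains of $\R^3$: the dissipative $L^4(L^{12})$-estimate for all infinite-energy solutions, well-posedness, smoothing, and the existence of a smooth locally compact attractor. The hypotheses are unchanged. A single commutator bound reduces the problem to a finite-energy equation. Dissipativity then follows from the linear Gronwall inequality, and smoothing follows from the uniqueness estimate by a dilation of time.
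\end{abstract}

\subjclass[2020]{35B41, 35B45, 35L71}
\keywords{fractional damping, critical non-linearity, uniformly local spaces, extra regularity, attractor}
\maketitle

\section{Introduction}
We consider the problem
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma(-\Dx+1)^{1/2}\Dt u-\Dx u+\lambda_0u+f(u)=g,\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\quad \xi_u(0)=\xi_0,\qquad \xi_u:=(u,\Dt u),
\end{cases}
\end{equation}
in a uniformly smooth, possibly unbounded, domain $\Omega\subset\R^3$. Here $\gamma,\lambda_0>0$. The data need not decay at infinity: $g\in L^2_b$ and $\xi_0\in\E_b$, where these uniformly local spaces are defined in Section~\ref{s.sp}. The function $f\in C^1(\R)$ satisfies
\begin{equation}\label{f0}
|f'(s)|\le C(1+s^4),\qquad f(s)s\ge-M.
\end{equation}

We first recall what is known. The exponent $\theta=\frac12$ is the smallest for which the damping $(-\Dx+1)^\theta\Dt u$ makes the linear semigroup analytic \cite{CT}. The quintic term is critical for this exponent, and the uniqueness proofs require space-time regularity beyond the energy estimate. In bounded domains Savostianov and Zelik \cite{SZ} obtained such regularity under further restrictions on $f$. Savostianov \cite{S} removed these restrictions by testing the equation with $u^3$, and treated infinite-energy solutions. His key result \cite[Theorem 6.1]{S} is that every such solution obeys
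\begin{equation}\label{key}
\sup_{y}\int_{\max\{0,t-1\}}^t\big\|e^{-\eb\sqrt{1+|\,\cdot\,-y|^2}}\,u(s)\big\|^4_{L^{12}(\Omega)}\,ds
\le Q(\|\xi_0\|_{\E_b})e^{-\beta t}+Q(\|g\|_{L^2_b})
\end{equation}
for small $\eb>0$, with $\beta>0$ and $Q$ increasing. From it he derived uniqueness, smoothing and the existence of a smooth locally compact attractor. The weakly damped quintic equation in $\R^3$ was later studied in the same spaces in \cite{MSSZ}. We know of no other proof of the results of \cite{S}.

The purpose of this note is to prove \eqref{key} and all these consequences more simply. We keep the cubic multiplier, which is the discovery of \cite{S}, and replace the three long parts of that proof.

\emph{Localisation.} The three commutator estimates of \cite[Section 3]{S} give $L^2$-bounds only for powers $\theta<\frac12$, so the computations there take place in weighted fractional spaces. We show that the $L^2$-bound holds for the square root itself. The product of $u$ with a weight or a cut-off therefore solves a finite-energy equation with a harmless remainder, and all later work is done in unweighted spaces.

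\emph{Dissipativity.} Under \eqref{f0} the dissipation does not dominate the potential energy. In \cite[Lemma 10.1]{S} this is overcome by a non-linear Gronwall lemma with two weights, proved by iteration along a recursively defined sequence of times. We observe that each local energy is at most its own dissipation times the $\frac23$ power of the largest local energy, up to a constant. The linear Gronwall inequality is then enough.

\emph{Smoothing.} In \cite[Section 8]{S} the equation is formally differentiated in time and further time-weighted estimates are derived. We simply apply the uniqueness estimate to $u(t)$ and $u(\sigma t)$.

Several other ingredients are borrowed. The commutator bound is a weighted Dirichlet version of Calder\'on's estimate \cite{C}, and we prove it by the extension method of Lenzmann and Schikorra \cite{LS}. Rescaling time to gain regularity is the parameter trick of parabolic theory, see Angenent \cite{An}. Passing to the equation for a weighted unknown is standard for differential operators \cite{MZ,MSSZ}. The multiplier in Lemma~\ref{lem.lin} and the use of $L^2(L^{3/2})$ for $f(u)$ come from \cite{SZ}. The use of compactly supported cut-offs, with two applications of Gronwall's inequality, in the uniqueness proof comes from \cite{S}. No result of these papers is used in the proofs.

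Section~\ref{s.sp} fixes the spaces, Section~\ref{s.com} contains the commutator bound, and Section~\ref{s.sol} the localised equation. Extra regularity is proved in Section~\ref{s.reg}. Section~\ref{s.ex} gives existence and completes the proof of \eqref{key}. Sections~\ref{s.u}--\ref{s.a} treat uniqueness, smoothing and the attractor. The Appendix only serves to match our norms with those of \cite{S}.

\section{Weighted and uniformly local spaces}\label{s.sp}
Functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $(\cdot,\cdot)$ for its scalar product and the associated dualities. Put
\[
\La=(-\Dx+1)^{1/2},\qquad L=-\Dx+\lambda_0,\qquad P=\Dt^2+\gamma\La\Dt+L,
\]
with Dirichlet conditions, and let $\HH^s$ be the Hilbert scale with norms $\|\La^s\cdot\|$. Thus $\La\ge1$ and $\HH^1=H^1_0(\Omega)$. Sobolev's inequality $\|z\|_{L^6}\le C\|\nabla z\|$, interpolation and duality give
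\[
\HH^{1/2}\subset L^3,\qquad L^{3/2}\subset\HH^{-1/2}.
\]
The energy space is $\E=\HH^1\times L^2$, with $\|(v,v')\|_\E^2=(Lv,v)+\|v'\|^2$.

Let $B^R_y$ be the ball of radius $R$ centred at $y$. Fix $\psi\in C_0^\infty(B^2_0)$ with $0\le\psi\le1$ and $\psi=1$ on $B^1_0$, and set
\[
\psi_y(x)=\psi(x-y),\qquad \phi_y(x)=e^{-\eb\sqrt{1+|x-y|^2}},\qquad y\in\R^3.
\]
Throughout, $\eb\in(0,\eb_0]$ is arbitrary, where $\eb_0=\eb_0(\gamma,\lambda_0)\le\frac1{16}$ is chosen in Section~\ref{s.ex}. The index $j$ runs over $\Z^3$. The spaces $L^2_b$, $\E_b$ and $\E^1_b$ are defined by finiteness of the norms
\[
\|g\|_{L^2_b}=\sup_j\|\psi_jg\|,\qquad \|\xi\|_{\E_b}=\sup_j\|\psi_j\xi\|_\E,\qquad
\|\xi\|_{\E_b^1}=\sup_j\|\psi_j\xi\|_{\HH^2\times\HH^1}.
\]
If $X$ is $\E$, $L^q$ or $L^p(I;L^q)$, then
\begin{equation}\label{sum}
c\|\psi_yz\|_X\le\|\phi_yz\|_X\le C\sum_je^{-\eb|j-y|}\|\psi_jz\|_X .
\end{equation}
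Indeed, $\psi_y/\phi_y$ is bounded in $C^1$, and $\phi_yz=\sum_j(\phi_y\rho_j)\psi_jz$ for a smooth partition of unity $\rho_j=\rho(\cdot-j)$ subordinate to the balls $B^1_j$. In particular, bounds uniform in the centre pass freely between balls, cut-offs and weights.

Uniform smoothness is meant as in \cite{S}: for each $x\in\Omega$ there is a domain $V_x$, with $\Omega\cap B^2_x\subset V_x\subset\Omega\cap B^3_x$, which is diffeomorphic to a ball with uniform $C^k$-bounds, $k$ large. The $H^2$-estimate for the Dirichlet problem \cite[Theorem 8.12]{GT}, applied to $\psi_xz$ in $V_x$, gives $\|z\|_{H^2(\Omega\cap B^1_x)}\le C\|z\|_{\HH^2}$. So $\E_b$ and $\E_b^1$ are the usual spaces $H^1_b\times L^2_b$ and $H^2_b\times H^1_b$ with Dirichlet conditions.

By \eqref{f0} and continuity, $f(s)\operatorname{sgn}s$ is bounded below. Subtracting $f(0)$ from $f$ and $g$ and changing $M$, we may thus assume
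\begin{equation}\label{f}
f(0)=0,\qquad |f(a)-f(b)|\le C(1+a^4+b^4)|a-b|,\qquad f(s)\operatorname{sgn}s\ge-M.
\end{equation}
Only \eqref{f} is used below. Positive constants $c,C$ and increasing functions $Q$ may change from line to line. They depend only on $\Omega,\gamma,\lambda_0,\eb$ and the constants in \eqref{f}.

\section{A commutator estimate for the fractional laplacian}\label{s.com}
From now on $\phi=\phi_y$, and $\chi$ denotes either $\phi_y$ or $\psi_y$. In both cases
\[
|\nabla\chi|+|\Dx\chi|\le m\phi,
\]
where $m=4\eb$ for $\chi=\phi_y$, and $m$ is an absolute constant for $\chi=\psi_y$.

\begin{prop}\label{prop.com}
The commutator $K_\chi v=\La(\chi v)-\chi\La v$ satisfies
\begin{equation}\label{com}
\|K_\chi v\|\le2m\|\phi v\|,\qquad v\in\HH^1.
\end{equation}
\end{prop}
\begin{proof}
By density it suffices to bound $(K_\chi v,z)$ for $v,z\in\HH^3$. Let $V(s)=e^{-s\La}v$ and $Z(s)=e^{-s\La}z$, so that $V''=(-\Dx+1)V$, and write $DV=(V',\nabla V,V)$. Everything decays exponentially in $s$, so we may use the formula $G(0)=\int_0^\infty sG''(s)\,ds$. Since $|\nabla\phi|\le\frac12\phi$,
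\[
\big(\|\phi V\|^2\big)''=2\|\phi DV\|^2+4(\phi\nabla V,V\nabla\phi)\ge\|\phi DV\|^2.
\]
This, and the same computation for $Z$ without weight, give
\begin{equation}\label{sq}
\int_0^\infty s\|\phi DV\|^2ds\le\|\phi v\|^2,\qquad\int_0^\infty s\|DZ\|^2ds\le\|z\|^2.
\end{equation}
Now take $G=(\chi V',Z)-(\chi V,Z')$, for which $G(0)=(K_\chi v,z)$. Green's formula gives
$G'=\int_\Omega\nabla\chi\cdot(Z\nabla V-V\nabla Z)\,dx$.
Differentiate again and integrate by parts in the terms containing $\nabla V'$ and $\nabla Z'$:
\[
G''=\int_\Omega\Big(2\nabla\chi\cdot(Z'\nabla V-V'\nabla Z)+(Z'V-V'Z)\Dx\chi\Big)dx.
\]
Hence $|G''|\le2m\|\phi DV\|\|DZ\|$, and \eqref{sq} yields $|G(0)|\le2m\|\phi v\|\|z\|$.
\end{proof}

Thus $K_\chi$ extends by continuity to $L^2_\phi=\{v:\phi v\in L^2\}\supset L^2_b$. For $v,z\in\HH^1$ we have
\begin{equation}\label{dual}
(v,\La(\chi z))=(\chi v,\La z)-(K_\chi v,z).
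\end{equation}
The right-hand side is bounded by $C\|\phi v\|\|z\|_{\HH^1}$. So $\phi^{-1}\La(\chi z)\in L^2$, and \eqref{dual} holds for all $v\in L^2_\phi$. In particular, $\phi^{-1}\La\eta\in L^2$ for every $\eta\in C_0^\infty(\Omega)$.

\section{Infinite-energy solutions and their localisation}\label{s.sol}
\begin{Def}\label{def}
A function $u$ is an infinite-energy solution (briefly, a solution) on a compact interval $I$ if
\[
N(I):=1+\|g\|_{L^2_b}+\sup_j\|\psi_j\xi_u\|_{L^\infty(I;\E)}+\sup_j\|\psi_j\Dt u\|_{L^2(I;L^3)}<\infty
\]
and $Pu+f(u)=g$ in distributions, where $\La\Dt u$ acts on a test function $\eta$ as $\int_I(\Dt u,\La\eta)\,dt$. A global solution is a solution on every $[0,T]$.
\end{Def}
This class contains all solutions in the sense of \cite{S}, and turns out to coincide with them; see the Appendix. Testing with $\chi\eta$ and using \eqref{dual}, we find that $w=\chi u$ solves
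\begin{equation}\label{loc}
Pw=\chi(g-f(u))+R_\chi\xi_u,\qquad
R_\chi\xi_u:=\gamma K_\chi\Dt u-2\nabla\chi\cdot\nabla u-u\Dx\chi .
\end{equation}
By \eqref{com},
\begin{equation}\label{R}
\|R_\chi\xi\|\le C_*m\|\phi_y\xi\|_\E,\qquad C_*=C_*(\gamma,\lambda_0).
\end{equation}
Since $\chi f(u)\in L^\infty(I;L^{6/5})$, equation \eqref{loc} holds in $L^\infty(I;\HH^{-1})$. Hence $\xi_w$ is weakly continuous in $\E$. This gives a meaning to the initial condition, and $\|\xi_u(t)\|_{\E_b}\le N(I)$ for every $t\in I$.

We need one standard fact about the linear finite-energy equation. Put
\[
\|w\|^2_{\W(I)}=\int_I\Big(\|w\|^2_{\HH^{3/2}}+\|\Dt w\|^2_{\HH^{1/2}}+\|\Dt^2w\|^2_{\HH^{-1/2}}\Big)dt.
\]
\begin{lemma}\label{lem.lin}
Let $I=[0,T]$, $\xi\in\E$ and $h\in L^2(I;\HH^{-1/2})$. The problem $Pw=h$, $\xi_w(0)=\xi$ has exactly one solution with $\xi_w\in L^\infty(I;\E)$. It satisfies $\xi_w\in C(I;\E)$ and
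\begin{gather}
\|\xi_w\|_{C(I;\E)}+\|w\|_{\W(I)}\le C\big(\|\xi\|_\E+\|h\|_{L^2(I;\HH^{-1/2})}\big),\label{lin}\\
\frac12\frac d{dt}\|\xi_w\|_\E^2+\gamma\|\Dt w\|^2_{\HH^{1/2}}=(h,\Dt w).\label{en}
\end{gather}
\end{lemma}
\begin{proof}
The spectral projection $\Pi_n=\mathbf 1_{[1,n]}(\La)$ commutes with $P$ and turns the problem into a linear ODE with bounded coefficients. This gives uniqueness. The solution of the ODE satisfies \eqref{en} and, on multiplying by $\La w$,
\[
\frac d{dt}\Big((\Dt w,\La w)+\frac\gamma2\|\La w\|^2\Big)+(Lw,\La w)=\|\Dt w\|^2_{\HH^{1/2}}+(h,\La w).
\]
Here $(Lw,\La w)\ge c\|w\|^2_{\HH^{3/2}}$. Add a small multiple of this identity to \eqref{en}, use Young's inequality, integrate, and express $\Dt^2w$ from the equation. We get \eqref{lin} with $C$ independent of $n$. Applied to differences, \eqref{lin} shows that the projected solutions converge in the norms on its left-hand side.
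\end{proof}

\section{Extra regularity}\label{s.reg}
Let $u$ be a solution and $w=\psi_ju$. For $n\in\mathbb N$ put
\[
\vartheta(s)=\int_0^s\min\{r^2,n^2\}\,dr,\qquad q=\vartheta'(w)=\min\{w^2,n^2\}.
\]
The function $\vartheta$ is odd, increasing and Lipschitz, and $|\vartheta(s)|\le|s|^3$. Also $|\nabla q|^2\le4q|\nabla w|^2$. So \eqref{f} and Sobolev's inequality give, at each time and uniformly in $n$,
\begin{equation}\label{coer}
\big(Lw+\psi_jf(u),\vartheta(w)\big)\ge\tfrac14\|\nabla q\|^2-M(\psi_j,|w|^3)\ge c\|q\|^2_{L^6}-C\|w\|^3_{L^6}.
\end{equation}

\begin{theorem}\label{th.reg}
Every solution on an interval $I$ of length at most $1$ satisfies, with $N=N(I)$,
\[
\sup_y\|\phi_yu\|_{L^4(I;L^{12})}\le CN.
\]
\end{theorem}
\begin{proof}
Set $p=\Dt w+\gamma\La w$. By \eqref{loc} and \eqref{R},
\[
\Dt p+Lw+\psi_jf(u)=h,\qquad\text{where}\quad \|p\|+\|h\|+\|w\|_{L^6}\le CN.
\]
The functions $p$ and $\Dt\vartheta(w)=q\Dt w$ are bounded in $L^2$, $\Dt p$ is bounded in $\HH^{-1}$, and $\vartheta(w)$ is bounded in $\HH^1$. Mollification in time therefore justifies the product rule for $(p,\vartheta(w))$. By \eqref{coer} and H\"older's inequality,
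\[
\frac d{dt}(p,\vartheta(w))+c\|q\|_{L^6}^2\le\|p\|\|q\|_{L^6}\|\Dt w\|_{L^3}+CN^4
\le\frac c2\|q\|_{L^6}^2+CN^2\|\Dt w\|^2_{L^3}+CN^4.
\]
As $|(p,\vartheta(w))|\le CN^4$, integration gives $\int_I\|q\|^2_{L^6}dt\le CN^4$. Letting $n\to\infty$, we get $\int_I\|w\|^4_{L^{12}}dt\le CN^4$ by monotone convergence. Now apply \eqref{sum}.
\end{proof}

\begin{cor}\label{cor.reg}
In the same setting, $w=\chi u$ satisfies $\xi_w\in C(I;\E)$, $\|w\|_{\W(I)}\le CN^5$, and the identity \eqref{en} with $h=Pw$.
\end{cor}
\begin{proof}
On each ball, $\|u^5\|_{L^{3/2}}\le\|u\|^3_{L^6}\|u\|^2_{L^{12}}$. So Theorem~\ref{th.reg} and \eqref{sum} give $\|\chi f(u)\|_{L^2(I;L^{3/2})}\le CN^5$, and Lemma~\ref{lem.lin} applies to \eqref{loc}.
\end{proof}

\section{Existence and dissipativity of infinite-energy solutions}\label{s.ex}
Let $I_t=[\max\{0,t-1\},t]$. The next theorem contains \eqref{key}, with $\beta=1$. It covers Theorems 4.1, 6.1, 8.2 and Corollary 8.1 of \cite{S}.

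\begin{theorem}\label{th.main}
For every $\xi_0\in\E_b$ and $g\in L^2_b$ problem \eqref{eq} has a global solution. Every solution on $[0,T]$ satisfies, for $t\in[0,T]$ and with $Q$ independent of $T$,
\begin{equation}\label{main}
\|\xi_u(t)\|^2_{\E_b}+\sup_y\Big(\|\phi_yu\|^4_{L^4(I_t;L^{12})}+\|\phi_yu\|^2_{\W(I_t)}\Big)
\le Q(\|\xi_0\|_{\E_b})e^{-t}+Q(\|g\|_{L^2_b}).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: the energy inequality.} Let $u$ be a solution, $w=\phi_yu$ and $F(s)=\int_0^sf(r)\,dr$. With $\delta=\min\{\gamma/4,\sqrt{\lambda_0}/2\}$, define
\[
D_y=1+\|\xi_w\|_\E^2,\qquad
E_y=\tfrac12\|\xi_w\|^2_\E+\delta(w,\Dt w)+\tfrac{\delta\gamma}2\|w\|^2_{\HH^{1/2}}+(\phi_y^2,F(u))+C_0.
\]
We have $|\delta(w,\Dt w)|\le\frac14\|\xi_w\|_\E^2$ and, by \eqref{f}, $|F(s)|\le F(s)+2M|s|$. So for a large constant $C_0$,
\begin{equation}\label{equiv}
\tfrac18D_y+(\phi_y^2,|F(u)|)\le E_y\le CD_y+(\phi_y^2,|F(u)|).
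\end{equation}
The function $\phi_y^2f(u)\Dt u$ is integrable in $(t,x)$, being a product of elements of $L^2(L^{3/2})$ and $L^2(L^3)$. The chain rule for almost every $x$ and Fubini's theorem show that $(\phi_y^2,F(u))$ is absolutely continuous, with derivative $(\phi_yf(u),\Dt w)$. Adding \eqref{en} to equation \eqref{loc} tested with $\delta w$, we obtain
\[
E_y'+\gamma\|\Dt w\|^2_{\HH^{1/2}}-\delta\|\Dt w\|^2+\delta(Lw,w)
=(\phi_yg+R_{\phi_y}\xi_u,\Dt w+\delta w)-\delta(\phi_yf(u),w).
\]
The left-hand side is at least $E_y'+\frac\gamma2\|\Dt w\|^2_{\HH^{1/2}}+\delta\|\xi_w\|_\E^2$. By \eqref{R} with $m=4\eb$, the remainder contributes at most $\frac\delta4\|\xi_w\|_\E^2$ once $\eb_0$ is small; this fixes $\eb_0$. Moreover, $-(\phi_yf(u),w)\le M\|\phi_y\|\|w\|$. Young's inequality gives
\begin{equation}\label{diss}
E_y'+\tfrac\gamma2\|\Dt w\|^2_{\HH^{1/2}}+\tfrac\delta2D_y\le H:=C(1+\|g\|^2_{L^2_b}),\qquad H\ge1.
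\end{equation}

\emph{Step 2: comparison of $E_y$ with $D_y$.} Let $Y=\sup_yE_y\ge\frac18$. Let $e_j$ and $d_j$ be the integrals of $|F(u)|$ and $1+u^2+|\nabla u|^2$ over the unit cube centred at $j$. Sobolev's inequality on the cube gives $e_j\le Cd_j^3$. In particular, $Y\le C(1+\|\xi_u\|^6_{\E_b})$ is finite. On the other hand $e_j\le CY$ by \eqref{equiv}. Therefore
\[
e_j=e_j^{2/3}e_j^{1/3}\le CY^{2/3}d_j.
\]
Multiplying by $\phi_y^2(j)$, summing over $j$ and using \eqref{equiv}, we get $E_y\le CY^{2/3}D_y$. Hence, for some $\kappa\in(0,1]$,
\begin{equation}\label{ode}
E_y'+\kappa Y^{-2/3}E_y\le H.
\end{equation}

\emph{Step 3: decay.} By \eqref{ode}, $Y\le Y(t)+H$ on $[t,t+1]$. Suppose $Y(t)\ge Y_*:=(8H/\kappa)^3$. Then $Y\le2Y(t)$ on this interval. Applying the linear Gronwall inequality to \eqref{ode} and taking the supremum in $y$, we find
\[
Y(t+1)\le Y(t)e^{-\kappa(2Y(t))^{-2/3}}+H\le Y(t)-\tfrac\kappa4Y(t)^{1/3}+H\le Y(t)-1,
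\]
because $e^{-x}\le1-x/2$ on $[0,1]$. So in all cases $Y(t+1)\le\max\{Y(t)-1,Y_*+H\}$, and by induction $Y(t)\le(Y(0)-t)_++CH^3$. Integrating \eqref{diss} over $I_t$, we conclude that
\begin{equation}\label{N}
N(I_t)^2\le C(T_0-t)_++CH^3,\qquad T_0:=C(1+\|\xi_0\|^6_{\E_b}).
\end{equation}
The first term vanishes for $t\ge T_0$, while $1\le e^{T_0}e^{-t}$ for $t\le T_0$. Thus for every increasing $Q_1\ge0$,
\begin{equation}\label{QN}
Q_1(N(I_t))\le Q_1\big(\sqrt{2CT_0}\big)e^{T_0}e^{-t}+Q_1\big(\sqrt{2CH^3}\big)\le Q(\|\xi_0\|_{\E_b})e^{-t}+Q(\|g\|_{L^2_b}).
\end{equation}
Together with Theorem~\ref{th.reg} and Corollary~\ref{cor.reg}, this proves \eqref{main}.

\emph{Step 4: existence.} Multiply $\xi_0$ and $g$ by $\psi(x/n)$, and replace $f$ by $f_n(s)=f(\max\{-n,\min\{s,n\}\})$. The new data lie in $\E$ and $L^2$ and are bounded in $\E_b$ and $L^2_b$. The function $f_n$ is globally Lipschitz and satisfies \eqref{f} with the same constants. Lemma~\ref{lem.lin} and the contraction principle, with a time step depending only on $n$, give a global finite-energy solution $u_n$. It is a solution in the sense of Definition~\ref{def}, so \eqref{N} holds uniformly in $n$.

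Along a subsequence, $\phi_0\xi_{u_n}$ converges weakly-$*$ in every $L^\infty(0,T;\E)$ to some $\phi_0\xi_u$, and $u_n\to u$ almost everywhere by Rellich's theorem in $(t,x)$. The functions $\phi_0f_n(u_n)$ are bounded in $L^{6/5}((0,T)\times\Omega)$ and converge almost everywhere, hence weakly, to $\phi_0f(u)$. The damping term converges since $\phi_0^{-1}\La\eta\in L^2$. The initial condition passes to the limit because $\phi_0\Dt^2u_n$ is bounded in $L^\infty(0,T;\HH^{-1})$ by \eqref{loc}. Finally, $N([0,T])<\infty$ by lower semicontinuity. So $u$ is a global solution.
\end{proof}

\section{Uniqueness of infinite-energy solutions}\label{s.u}
We allow an error term in one of the two equations, since this will also give smoothing. Put
\[
|\xi|_\mu=\sup_je^{-\mu|j|}\|\psi_j\xi\|_\E,\qquad 0\le\mu\le\eb/2,
\]
so that $|\cdot|_0$ is the norm of $\E_b$. The case $\mu=0$, $\ell_j=0$ of the next theorem is \cite[Theorem 7.1]{S}.

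\begin{theorem}\label{th.u}
Let $u$ be a solution on $[0,T]$. Let $\xi_{\tilde u}$ be bounded in $\E_b$ on $[0,T]$ and satisfy, for all $j$,
\begin{equation}\label{pert}
P(\psi_j\tilde u)=\psi_j(g-f(\tilde u))+R_{\psi_j}\xi_{\tilde u}+\ell_j .
\end{equation}
Put $a_j=1+\|u\|^4_{L^{12}(B^2_j)}+\|\tilde u\|^4_{L^{12}(B^2_j)}$, and assume that
\[
A_T=\sup_j\exp\Big(C\int_0^Ta_j\,dt\Big)\quad\text{and}\quad\ell=\sup_j\|\ell_j\|_{L^2(0,T;\HH^{-1/2})}
\]
are finite. Then $v=\tilde u-u$ satisfies
\begin{equation}\label{lip}
|\xi_v(t)|^2_\mu\le A_Te^{CA_Tt}\big(|\xi_v(0)|^2_\mu+C\ell^2\big),\qquad t\in[0,T].
\end{equation}
In particular, the solution of \eqref{eq} is unique and is a Lipschitz function of $\xi_0$ on bounded subsets of $\E_b$.
\end{theorem}
\begin{proof}
Let $w=\psi_jv$. By \eqref{f} and H\"older's inequality,
\begin{equation}\label{df}
\|\psi_j(f(\tilde u)-f(u))\|\le Ca_j\|w\|_{L^6}.
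\end{equation}
By \eqref{R} and \eqref{sum}, $\|R_{\psi_j}\xi_v\|\le Ce^{\mu|j|}|\xi_v|_\mu$. As in Corollary~\ref{cor.reg}, identity \eqref{en} applies to $w$. Using the damping term to absorb $\Dt w$ in $(\ell_j,\Dt w)$, we get
\[
\frac d{dt}\|\xi_w\|_\E^2\le Ca_j\|\xi_w\|_\E^2+Ce^{2\mu|j|}|\xi_v|_\mu^2+C\|\ell_j\|^2_{\HH^{-1/2}}.
\]
Apply Gronwall's inequality for fixed $j$, multiply by $e^{-2\mu|j|}$ and take the supremum:
\[
|\xi_v(t)|^2_\mu\le A_T\Big(|\xi_v(0)|_\mu^2+C\ell^2+C\int_0^t|\xi_v(s)|_\mu^2\,ds\Big).
\]
A second application of Gronwall's inequality gives \eqref{lip}. For two solutions $\ell=0$, and \eqref{main} bounds $A_T$ in terms of $T$ and the norms of the data.
\end{proof}

\section{Smoothing property}\label{s.sm}
The following statement covers Theorems 8.1, 8.3 and Corollary 8.2 of \cite{S}.
\begin{theorem}\label{th.sm}
For $t>0$ the solution of \eqref{eq} satisfies $\xi_u(t)\in\E^1_b$ and
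\begin{equation}\label{sm}
\min\{t,1\}\big(\|\xi_u(t)\|_{\E^1_b}+\|\xi_{\Dt u}(t)\|_{\E_b}\big)\le Q(\|\xi_0\|_{\E_b})e^{-t}+Q(\|g\|_{L^2_b}).
\end{equation}
If $\xi_0\in\E_b^1$, the same holds without the factor $\min\{t,1\}$, with $\|\xi_0\|_{\E^1_b}$ in place of $\|\xi_0\|_{\E_b}$.
\end{theorem}
\begin{proof}
By \eqref{QN}, it is enough to bound the left-hand side of \eqref{sm} by $Q(N)$, where $N=N(I_t)$. After a shift of time we may assume $t\le1$. Let $w=\psi_ju$.

\emph{Step 1: the time derivative.} For $\sigma\in[\frac12,1)$ let $\tilde u(s)=u(\sigma s)$. Substitution in \eqref{loc} shows that $\tilde u$ satisfies \eqref{pert} on $[0,t]$ with
\[
\ell_j(s)=(\sigma-1)\big[(\sigma+1)\Dt^2w+\gamma\La\Dt w-\gamma K_{\psi_j}\Dt u\big](\sigma s).
\]
By Corollary~\ref{cor.reg}, $\ell\le C(1-\sigma)N^5$, and by Theorem~\ref{th.reg}, $A_t\le Q(N)$. Also $\|\xi_{\tilde u}(s)-\xi_u(\sigma s)\|_{\E_b}\le(1-\sigma)N$ for $s\in[0,t]$. So \eqref{lip} gives
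\[
\|\xi_u(t)-\xi_u(\sigma t)\|_{\E_b}\le(1-\sigma)Q(N).
\]
By Corollary~\ref{cor.reg} and \eqref{loc}, $\xi_w$ is $C^1$ in time with values in $L^2\times\HH^{-1}$. Divide by $1-\sigma$ and let $\sigma\to1$. Weak lower semicontinuity of the norm of $\E$ gives $t\|\xi_{\Dt u}(t)\|_{\E_b}\le Q(N)$.

\emph{Step 2: the space derivatives.} At the fixed time $t$ put $S=N+\|\xi_{\Dt u}(t)\|_{\E_b}$. By \eqref{loc}, $\|Lw+\psi_jf(u)\|\le CS$. Then \eqref{coer}, with $n\to\infty$, gives $\|\psi_ju\|^4_{L^{12}}\le CSN^3$ for all $j$. Consequently,
\[
\|\psi_jf(u)\|\le C\big(1+\|u\|^4_{L^{12}(B^2_j)}\big)\|w\|_{L^6}\le CSN^4.
\]
So $\|Lw\|\le CSN^4$ and $\|\xi_u(t)\|_{\E^1_b}\le CSN^4$. This proves \eqref{sm}.

\emph{Step 3: smooth data.} Let $\xi_0=(u_0,u_1)\in\E^1_b$. By \eqref{sm} and Step 2, it remains to show that $\xi_u\colon[0,1]\to\E_b$ is Lipschitz with a constant $Q=Q(\|\xi_0\|_{\E_b^1}+\|g\|_{L^2_b})$. Put $(w_0,w_1)=\psi_j\xi_0$, $\zeta=\Dt w-w_1$ and $r=\|\xi_w-\xi_w(0)\|_\E$. Expanding $r^2$ and using \eqref{en}, we get
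\[
\tfrac12(r^2)'+\gamma\|\zeta\|^2_{\HH^{1/2}}=(Pw-\gamma\La w_1-Lw_0,\zeta)+(L(w-w_0),w_1).
\]
Since $u_0\in H^2_b\subset L^\infty$, equation \eqref{loc} and inequality \eqref{df} with $\tilde u=u_0$ give $\|Pw\|\le Q+Ca_jr$. Hence $(r^2)'\le Ca_jr^2+Qr$ and $r(0)=0$. By Gronwall's inequality $r(\tau)^2\le Q\int_0^\tau r\,ds$, so $\max_{[0,\tau]}r\le Q\tau$. Thus $\|\xi_u(\tau)-\xi_0\|_{\E_b}\le Q\tau$, and \eqref{lip} with $\tilde u=u(\cdot+\tau)$ gives the Lipschitz bound.
\end{proof}

\section{The attractor}\label{s.a}
By Theorems~\ref{th.main} and \ref{th.u}, the formula $S_t\xi_0=\xi_u(t)$ defines a semigroup on $\E_b$. Let $\E_{loc}$ denote the topology given by the seminorms $\|\psi_j\xi\|_\E$. A \emph{locally compact attractor} (see \cite{MZ}) is a set $\A$ that is bounded in $\E_b$, is compact in $\E_{loc}$, satisfies $S_t\A=\A$ for $t\ge0$, and attracts every bounded subset of $\E_b$ in the topology $\E_{loc}$. We finish with \cite[Theorem 9.1]{S}.

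\begin{theorem}
The semigroup $S_t$ has a locally compact attractor $\A$. It is bounded in $\E^1_b$ and consists of the values at $t=0$ of the complete trajectories that are bounded in $\E_b$.
\end{theorem}
\begin{proof}
On bounded subsets of $\E_b$ the topology $\E_{loc}$ is induced by $|\cdot|_{\eb/2}$, so $S_t$ is $\E_{loc}$-continuous on them by \eqref{lip}. By \eqref{sm}, a large closed ball $\mathcal B$ of $\E^1_b$ absorbs all bounded subsets of $\E_b$. It is compact in $\E_{loc}$ by Rellich's theorem. Choose $t_0$ with $S_t\mathcal B\subset\mathcal B$ for $t\ge t_0$, and let $X\subset\mathcal B$ be the $\E_{loc}$-closure of $\bigcup_{t\ge t_0}S_t\mathcal B$. Then $X$ is compact and absorbing, and $S_tX\subset X$.

The compact sets $S_tX$ decrease. Their intersection $\A$ is therefore compact and strictly invariant, and each neighbourhood of $\A$ contains $S_tX$ for large $t$. So $\A$ is the attractor. By strict invariance each of its points lies on a complete trajectory in $\A$. Conversely, a complete bounded trajectory lies in $X$ by absorption, and hence in every $S_tX$.
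\end{proof}

\section{Appendix}
In \cite{S} fractional norms are written with the weight outside the operator. We check that this makes no difference.

\begin{lemma}\label{lem.app}
For $s\in\{\frac12,1,\frac32\}$ the norms $\|\phi v\|_{\HH^s}$ and $\|\phi\La^sv\|+\|\phi v\|$ are equivalent on $\HH^2$, uniformly in $y$.
\end{lemma}
\begin{proof}
The case $s=1$ is \eqref{com}. If $z=(\tau+\La)^{-1}v$, then $(\tau+\La)(\phi z)=\phi v+K_\phi z$. As $8\eb\le\frac12$, this gives $(\tau+\frac12)\|\phi z\|\le\|\phi v\|$. From $\La^{1/2}=\frac1\pi\int_0^\infty\tau^{-1/2}\La(\tau+\La)^{-1}d\tau$ we get, for $v\in\HH^1$,
\[
\|[\La^{1/2},\phi]v\|=\frac1\pi\Big\|\int_0^\infty\tau^{1/2}(\tau+\La)^{-1}K_\phi(\tau+\La)^{-1}v\,d\tau\Big\|\le C\|\phi v\|.
\]
Next, for $v\in\HH^2$ the function $\La K_\phi v=[-\Dx,\phi]v-K_\phi\La v$ has $L^2$-norm at most $C\|\phi v\|_{\HH^1}$. So does $[\La^{3/2},\phi]v=\La^{1/2}K_\phi v+[\La^{1/2},\phi]\La v$. It remains to interpolate $\HH^1$ between $L^2$ and $\HH^{3/2}$.
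\end{proof}

The powers of $-\Dx+1$ in \cite{S} are defined through the heat semigroup on $L^2_\phi$. The space $\HH^2$ is dense in $L^2_\phi$ and invariant under this semigroup, so it is a core for the generator and for its fractional powers. Also $\phi\HH^2$ is dense in $\HH^2$. Hence Lemma~\ref{lem.app} extends to the whole domain of $\La^s$ in $L^2_\phi$, and this domain is $\phi^{-1}\HH^s$. In particular, \eqref{main} also bounds
\[
\sup_y\int_{I_t}\Big(\|\phi_y(-\Dx+1)^{3/4}u\|^2+\|\phi_y(-\Dx+1)^{1/4}\Dt u\|^2\Big)ds .
\]
Finally, in place of our $L^2(L^3)$ condition, the solutions of \cite{S} are required to satisfy
\[
\sup_y\int_0^T\|\phi_y(-\Dx+1)^{1/4}\Dt u\|^2dt<\infty.
\]
(Definition 4.1 there prints the exponent $\frac12$, a stronger condition; the theorems and proofs use $\frac14$.) By Lemma~\ref{lem.app} and $\HH^{1/2}\subset L^3$, this implies our condition. The converse follows from \eqref{main}. So the two classes of solutions coincide.

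\end{document}
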